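# Frequentist False Discovery Rate Control for Bayesian Correlated Signal Detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian multiple testing models share information between neighboring genes or voxels through dependent priors, but their error statements hold only on average over those priors. Brown, Datta, and Lazar (2015) left open how to choose the sparsity prior, and how to control error rates under such dependence. We show that any prior on the set of signals can be modified by one random thinning step so that the posterior itself controls the frequentist false discovery rate (FDR). The guarantee holds in finite samples, at every fixed signal, whenever the null statistics are independent standard normal variables. It needs no data splitting, masking, or recalibration. The FDR of a posterior draw is at most the nominal level $q$ for independent slabs and at most $(2e-1)q$ for arbitrarily dependent slabs. For the conditional autoregressive (CAR) model with $J$ tests and a $\mathrm{Beta}(\alpha,1)$ prior, the bound is $J/\alpha$. To first order, validity costs no signal strength. Whenever any rule recovers a family of supports with vanishing error, one of these posteriors does so at asymptotically the same amplitude. An explicit prior attains the sharp minimax testing boundary inside an unknown region.

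## 1 Introduction

Gene expression and brain imaging studies produce thousands of test statistics at once. The interesting ones tend to occur together, along a chromosome, within a pathway, or in a patch of tissue. A good procedure should exploit this structure and should stay reliable when the assumed structure is wrong.

Suppose we observe $y_j\sim N(\theta_j,1)$, $j=1,\ldots,J$, and wish to find the $j$ with $\theta_j\ne0$. The usual Bayesian approach gives $\theta_j$ a spike-and-slab prior and places a Beta prior on the proportion of nulls, which adjusts for multiplicity (Scott and Berger, 2006, 2010). Dependence enters through a Markov random field on the inclusion indicators (Smith and Fahrmeir, 2007; Li and Zhang, 2010) or through a CAR slab (Brown, Datta, and Lazar, 2015). When the prior is correct, posterior probabilities give optimal rules (Sun and Cai, 2009). Brown et al. observed that their results were sensitive to the Beta shape parameter. They listed its choice, and decision rules with error control under dependence, as open problems.

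Existing frequentist theory for such posteriors concerns exchangeable priors and is asymptotic (Castillo and Roquain, 2020; Abraham, Castillo, and Roquain, 2024; Banerjee, Castillo, and Villers, 2026). Finite-sample control of the FDR (Benjamini and Hochberg, 1995) with learned structure has required a further device. Examples are masking (Lei and Fithian, 2018), cross-weighting (Ignatiadis and Huber, 2021), a complexity correction (Li and Barber, 2019), and conditional resampling or calibration (Ahn, Lin, and Mei, 2022; Fithian and Lei, 2022). Lin and Tokdar (2026) obtain joint posterior and frequentist validity for exchangeable priors by numerical optimization.

In this paper we show that the choice of prior alone can deliver the guarantee. One linear inequality on the prior suffices, and every dependence model has a version that satisfies it. The posterior may then learn the structure from the same data that it tests, with no inflation of the FDR, however complex the structure is. To our knowledge, this is the first finite-sample frequentist FDR bound for the posterior under a general dependent prior.

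Section 2 gives the error bounds and discusses computation. Section 3 shows that these posteriors are first-order minimax for every family of supports, and gives an oracle inequality for an explicit prior. Section 4 applies that inequality to pathways, images, and networks. Section 5 discusses limitations. The proofs are in the Appendix.

## 2 Methods

### 2.1 Mixture Priors for Multiplicity Adjustment

Let $V=\{1,\ldots,J\}$. The working model is
$$
y_j\mid S,\mu\ \overset{\text{indep}}{\sim}\ N\big(\mu_j1\{j\in S\},1\big),\qquad S\sim\pi,\qquad \mu\sim G,
$$
with $S\subseteq V$ and $\mu\in\mathbb R^J$ independent. The slab $G$ is any probability distribution, with all hyperparameters integrated out. The generalized CAR slab of Brown et al., including their priors on $\tau^2$ and $\rho$, is one example. The posterior is
$$
P(S\mid y)=\frac{\pi(S)L_S}{Z},\qquad L_S=\int\prod_{j\in S}e^{\mu_jy_j-\mu_j^2/2}\,dG(\mu),\qquad Z=\sum_{S}\pi(S)L_S. \tag{1}
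$$
The weights $\pi(S)$ need not be normalized.

We do not assume that this model generated the data. Let $H_0$ be the fixed set of true nulls, and put $H_1=V\setminus H_0$, $J_0=|H_0|$, and $s=|H_1|$. Throughout Section 2 we assume only the following.

> The $y_j$, $j\in H_0$, are independent $N(0,1)$ variables and are independent of $y_{H_1}$. The law of $y_{H_1}$ is arbitrary.

For a reported set $R$, let $\mathrm{FDR}(R)=E\{|R\cap H_0|/(|R|\vee1)\}$ and $\mathrm{FNR}(R)=E\,|H_1\setminus R|/(s\vee1)$. Let $\hat S$ be a draw from (1), and define
$$
\omega_j=\sum_{S\ni j}\frac{P(S\mid y)}{|S|},\qquad\text{so that}\qquad \mathrm{FDR}(\hat S)=\sum_{j\in H_0}E\,\omega_j. \tag{2}
$$

A bound on (2) also covers nonrandomized rules. For $0<c\le1$, let $R_c$ be the largest set $R$ with $\omega_j\ge c/|R|$ for all $j\in R$. It exists because the property is preserved by unions. Its false discovery proportion is at most $c^{-1}\sum_{j\in H_0}\omega_j$, so
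$$
\mathrm{FDR}(R_c)\le \mathrm{FDR}(\hat S)/c. \tag{3}
$$
This is the e-BH procedure of Wang and Ramdas (2022), used for derandomization as in Ren and Barber (2024).

The customary threshold rule has a related guarantee. Let $p_j=P(j\in S\mid y)$ and $\hat k=\sum_jp_j$. Cauchy–Schwarz gives $p_j^2\le\omega_j\hat k$. Hence the number of nulls with $p_j\ge0.95$, divided by $\hat k$, has mean at most $\mathrm{FDR}(\hat S)/0.95^2$.

Call $G$ *monotone* if for each $j$ there is a function $t_j$ such that every $L_S$, with $y_{-j}$ fixed, is a nondecreasing function of $t_j(y_j)$. This holds in three common cases:

- The $\mu_j$ are independent. Take $t_j=L_{\{j\}}$.
- The $\mu_j$ are nonnegative and arbitrarily dependent. Take $t_j(y_j)=y_j$.
- $G$ is invariant under the sign change of each coordinate, with arbitrarily dependent magnitudes. Take $t_j(y_j)=|y_j|$.

We begin with the exchangeable prior, in which each site is null with probability $p$ and $p\sim\mathrm{Beta}(\alpha,1)$.

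**Theorem 1.** *Under this prior, $\mathrm{FDR}(\hat S)\le J_0/\alpha$ for every slab, and $\mathrm{FDR}(\hat S)\le J_0/(J+\alpha)$ for every monotone slab. When $H_0=V$, replacing $\mu$ by $t\mu$ and letting $t\to0$ gives $\mathrm{FDR}(\hat S)\to J/(J+\alpha)$.*

Thus $\alpha=J/q$ guarantees level $q$ for the CAR model on any neighborhood graph. No $\alpha<J(1-q)/q$ guarantees it for all slabs.

### 2.2 Incorporation of Local Dependence

We now allow the inclusion indicators to be dependent. Fix $0<q<1$ and write $S+j$ for $S\cup\{j\}$. Call $\pi$ *$q$-thinned* if
$$
\sum_{j\notin S}\pi(S+j)\le q\,(|S|+1)\,\pi(S)\qquad\text{for all }S\subseteq V. \tag{4}
$$
Condition (4) limits the total prior odds of adding one more site. It does not restrict where those odds are placed, or how the placement depends on $S$.

**Theorem 2.** *Let $\pi$ be $q$-thinned.*

*(a) For every monotone slab, $\mathrm{FDR}(\hat S)\le q$.*

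*(b) For every slab, $\mathrm{FDR}(\hat S)\le(2e-1)q$.*

To explain the name, define
$$
\nu_A(S)=\frac{1\{S\subseteq A\}}{(|A|+1)\binom{|A|}{|S|}}.
$$
This is the law of the set obtained by drawing $u\sim\mathrm{Unif}(0,1)$ and keeping each site of $A$ independently with probability $u$.

**Proposition 1.** *A prior is $q$-thinned if and only if $\pi(S)=q^{|S|}\sum_A\Pi(A)\nu_A(S)$ for some nonnegative weights $\Pi$. The following priors are $q$-thinned.*

*(i) Draw $A$ from any distribution on subsets of $V$. Given $A\ne\emptyset$, draw $p\sim\mathrm{Beta}(|A|/q,1)$ and include each site of $A$ independently with probability $1-p$. If $A=\emptyset$, set $S=\emptyset$.*

*(ii) Take $\pi(S)=q^{|S|}\,|S|!\;E\prod_{j\in S}w_j$, where $w$ is any random probability vector on $V$.*

In (i), $A$ may follow an Ising model at any temperature. Taking $A=V$ recovers the Scott–Berger prior.

Construction (ii) is a Bayesian counterpart of weighted FDR control (Genovese, Roeder, and Wasserman, 2006), with weights learned through the posterior. For instance, one may take $w_j\propto e^{\phi_j}$, where $\phi$ is a generalized CAR field. Isolated sites need no special treatment.

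### 2.3 Computational Implementation

Let $\mathcal A$ be a family of nonempty regions that includes $V$. The regions may overlap. Give them weights $g_A>0$ that sum to one. Let $\xi_A\sim\mathrm{Gamma}(g_A,1)$ be independent, and define the *region prior*
$$
\pi(S)=q^{|S|}\,E\prod_{j\in S}\lambda_j,\qquad \lambda_j=\sum_{A\ni j}\frac{\xi_A}{|A|}. \tag{5}
$$
Here $\lambda$ is a gamma random field in the sense of Wolpert and Ickstadt (1998). The total $\sum_j\lambda_j=\sum_A\xi_A$ is standard exponential and is independent of $w=\lambda/\sum_j\lambda_j$. So (5) has the form in Proposition 1(ii).

Take an independent slab and write $L_j=L_{\{j\}}$. Expanding (5) assigns to each selected site a label $A$ containing it. If $n_A$ other sites have label $A$, a Gibbs update makes site $j$ null with weight $1$, and gives it label $A\ni j$ with weight $qL_j(g_A+n_A)/|A|$.

When any two regions are nested or disjoint, exact sampling is possible. Working up from the smallest regions, define the polynomials
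$$
F_A(x)=E\,Q_A(x+\xi_A/|A|).
$$
Here $Q_A$ is the product of $F_{A'}$ over the maximal proper subregions $A'$ of $A$, and of $1+qL_jx$ over the remaining sites of $A$. Then $Z=F_V(0)$. All coefficients are nonnegative, so a downward pass that samples one term of each expansion gives an exact draw. The cost is $O(\sum_A|A|^2)$ arithmetic operations, which is $O(J^2)$ for dyadic cubes in a lattice.

Bound (3) remains true if $\omega_j$ is replaced by the average of $1\{j\in\hat S\}/(|\hat S|\vee1)$ over any fixed number of exact draws. A draw within total variation distance $\delta$ of (1) adds at most $\delta$ to $\mathrm{FDR}(\hat S)$.

## 3 Power Studies

In Sections 3 and 4 the data are $y\sim N(\theta,I)$, with $H_1$ the support of $\theta$. Limits are taken as $J\to\infty$. The slab has independent standard Cauchy components, so Theorem 2(a) applies. We write $\hat R=R_{\sqrt q}$. For every $\theta$,
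$$
\mathrm{FDR}(\hat S)\le q,\qquad \mathrm{FDR}(\hat R)\le\sqrt q .
$$

The first result compares thinned posteriors with all procedures, on all families of supports.

**Theorem 3.** *Let $\mathcal C_J$ be any family of nonempty subsets of $V$, and let $a=a_J\to\infty$. Suppose some rule $\psi$, possibly randomized, has $\mathrm{FDR}(\psi)+\mathrm{FNR}(\psi)\to0$ uniformly over the means $\theta=a1_H$, $H\in\mathcal C_J$. Let $q\to0$ with $\log(1/q)=o(a^2)$.*

*Then there are $q$-thinned priors such that, for every fixed $\varepsilon>0$,*
$$
\mathrm{FNR}(\hat S)\to0\qquad\text{and}\qquad\mathrm{FNR}(\hat R)\to0,
$$
*uniformly over all $\theta$ with $H_1\in\mathcal C_J$ and $\min_{j\in H_1}|\theta_j|\ge(1+\varepsilon)a$.*

The rule $\psi$ may know the family, the amplitude, and the signs, and it need not control any error outside $\mathcal C_J$. The posterior matches its threshold while controlling the FDR everywhere. Krishnamurthy (2015) gives general minimax bounds for exact recovery in structured normal means. Theorem 3 concerns almost full recovery, and it attains the threshold without computing it.

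For the region prior we have a bound that holds for every data vector.

**Theorem 4.** *Take the prior (5) and any independent slab. For every $y$, every $A\in\mathcal A$, every $C\ge16$, and every nonempty $M\subseteq A$ such that*
$$
L_j\ge \frac{C|A|}{q|M|}\qquad\text{for all }j\in M, \tag{6}
$$
*we have*
$$
E\big(|M\setminus\hat S|\ \big|\ y\big)\le e\,|M|\,C^{-1/4}+\frac{4\log(1/g_A)}{\log C}+2 .
$$

Condition (6) is satisfied by the set that e-BH rejects at level $q/C$ when it is run on $A$ alone. The region $A$ and the set $M$ may be chosen after seeing the data.

## 4 Application

### 4.1 Signals in an Unknown Pathway or Box

Suppose that $s$ signals lie among $m$ *known* sites, with $s\to\infty$ and $m/s\to\infty$. Suppose their magnitudes are at least $\sqrt{2\log(m/s)}+\beta$ for a fixed $\beta\in\mathbb R$. Abraham, Castillo, and Roquain (2024, Theorem 1) show that the minimax value of $\mathrm{FDR}+\mathrm{FNR}$ is then $1-\Phi(\beta)+o(1)$. The region prior attains this value without being told the sites.

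**Corollary 1.** *Let $H_1\subseteq A\in\mathcal A$, with $|A|=m$, $s\to\infty$, and $t=\sqrt{2\log(m/s)}\to\infty$. Assume that $\log(1/g_A)=o(st)$, that $q\to0$ with $\log(1/q)=o(t)$, and that $|\theta_j|\ge t+\beta$ on $H_1$. Then both $\hat S$ and $\hat R$ satisfy*
$$
\mathrm{FDR}+\mathrm{FNR}\le1-\Phi(\beta)+o(1).
$$

With uniform weights on $N$ regions, the condition on $g_A$ is $\log N=o(st)$. A lattice has at most $J^2$ axis-parallel boxes, so $s\ge\log J$ suffices in an image of any dimension. The required amplitude depends on the local density $s/m$ instead of the global density $s/J$.

### 4.2 Connected Signals in a Network

A graph with maximum degree $D$ has at most $J(eD)^m$ connected vertex sets of size $m$ (Borgs, Chayes, Kahn, and Lovász, 2013). Let $\mathcal A$ consist of $V$ and all connected sets. We can then choose weights with $g_A\ge\{2m(m+1)J(eD)^m\}^{-1}$ for every connected set $A$ of size $m$.

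**Corollary 2.** *Fix $D$. Let $H_1$ be connected with $s\ge\log J$, and let $|\theta_j|\ge a\to\infty$ on $H_1$. If $q\to0$ with $\log(1/q)=o(a^2)$, then $\mathrm{FDR}+\mathrm{FNR}\to0$ for both $\hat S$ and $\hat R$.*

Here $a$ may diverge arbitrarily slowly. If the network turns out to be irrelevant, the FDR bounds still hold.

## 5 Discussion

Condition (4) extends the Scott–Berger multiplicity adjustment to arbitrary dependence models, and it gives that adjustment a finite-sample frequentist meaning. A wrong neighborhood structure can then reduce power but cannot break the error bound.

The results have the following limits.

- **The null distribution is known.** Brown et al. also estimate the null variance, which we fix at one.
- **The null statistics are independent.** Dependence is unrestricted in the prior and among the non-null statistics. One case needs no independence at all. For the Beta prior with an independent slab, (9) below gives $\omega_j\le L_j/\alpha$, so the bound $J_0/\alpha$ holds under any dependence.
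- **Optimality is asymptotic.** At moderate sparsity, these rules can be more conservative than the Benjamini–Hochberg procedure.
- **Computation is not always efficient.** We prove efficient sampling only for regions that are nested or disjoint.

We also do not know the best constant in Theorem 2(b).

## Appendix: Proofs

### A.1 Validity for Monotone Slabs and for the Beta Prior

Under (4), $\pi(S)=0$ forces $\pi(S+j)=0$. Hence $\pi(\emptyset)>0$. The same is true of the Beta prior, so in both cases $1/Z$ is bounded.

Fix $j\in H_0$ and $S\not\ni j$. The factor $L_S$ does not depend on $y_j$, and $E\,e^{\mu_jy_j-\mu_j^2/2}=1$. By Fubini's theorem,
$$
E(L_{S+j}\mid y_{-j})=L_S. \tag{7}
$$
Suppose the slab is monotone. Given $y_{-j}$, the variable $L_{S+j}$ is nondecreasing in $t_j(y_j)$, while $1/Z$ is nonincreasing in it. By Chebyshev's association inequality, their conditional covariance is at most zero. Together with (7), this gives
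$$
E\,\frac{L_{S+j}}Z\le E\Big\{L_S\,E\Big(\frac1Z\,\Big|\,y_{-j}\Big)\Big\}=E\,\frac{L_S}Z. \tag{8}
$$
Both sides of (8) have the same normalizing constant $Z$, which does not depend on the choice of $j$. This allows us to sum over $j$ before using (4).

**Proof of Theorem 2(a).** By (2), (8), and (4),
$$
\mathrm{FDR}(\hat S)=\sum_{j\in H_0}\sum_{S\not\ni j}\frac{\pi(S+j)}{|S|+1}\,E\frac{L_{S+j}}Z
\le E\sum_S\frac{L_S}{Z}\sum_{j\notin S}\frac{\pi(S+j)}{|S|+1}
\le q\,E\sum_S\frac{\pi(S)L_S}Z=q.\qquad\square
$$

**Proof of Theorem 1.** For $|S|=k$, the prior is $\pi(S)=\alpha B(J-k+\alpha,k+1)$. Therefore, for $j\notin S$,
$$
\frac{\pi(S+j)}{k+1}=\frac{\pi(S)}{J-k-1+\alpha}=\frac{\pi(S)+\pi(S+j)}{J+\alpha}. \tag{9}
$$
The first equality gives
$$
\omega_j\le\frac1\alpha\,\frac{\sum_{S\not\ni j}\pi(S)L_{S+j}}{\sum_{S\not\ni j}\pi(S)L_S}.
$$
The denominator does not depend on $y_j$. So (7) yields $E\omega_j\le1/\alpha$ for $j\in H_0$.

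For a monotone slab, use the last expression in (9) and apply (8) to the term containing $\pi(S)$. This gives
$$
(J+\alpha)E\omega_j\le E\sum_{S\not\ni j}\frac{\pi(S)L_S+\pi(S+j)L_{S+j}}Z=1.
$$
Summing over $H_0$ proves both bounds.

Finally, as $t\to0$, bounded convergence gives $L_S\to1$ for each $y$. When $H_0=V$, the FDR therefore tends to $1-\pi(\emptyset)=J/(J+\alpha)$. $\square$

**Proof of Proposition 1.** Define the linear operator
$$
\mathcal Df(S)=(|S|+1)f(S)-\sum_{j\notin S}f(S+j).
$$
It is triangular with respect to inclusion and has a nonzero diagonal, so it is invertible. The identity $(k+1)\binom m{k+1}=(m-k)\binom mk$ shows that $\mathcal D\nu_A(S)=1\{S=A\}$. Hence every $f$ satisfies $f=\sum_A\mathcal Df(A)\,\nu_A$, and these coefficients are unique. For $f(S)=q^{-|S|}\pi(S)$, condition (4) says exactly that $\mathcal Df\ge0$. This proves the equivalence.

Condition (4) is preserved by mixtures. It therefore suffices to check (i) for fixed $A$ and (ii) for fixed $w$. In (i), apply (9) with $J$ replaced by $|A|$ and $\alpha=|A|/q$. Each of the at most $|A|$ nonzero terms $\pi(S+j)/(|S|+1)$ is at most $q\pi(S)/|A|$. In (ii),
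$$
\sum_{j\notin S}\pi(S+j)=q(|S|+1)\pi(S)\sum_{j\notin S}w_j\le q(|S|+1)\pi(S).\qquad\square
$$

### A.2 Validity for Arbitrary Slabs

We compare the posterior with its restriction to subsets of the true support, an idea used by Castillo and van der Vaart (2012). For $U\subseteq H_1$, put
$$
Z_1=\sum_{U'\subseteq H_1}\pi(U')L_{U'},\qquad r(U)=\frac{\pi(U)L_U}{Z_1}.
$$
Both depend only on $y_{H_1}$, and $\sum_Ur(U)=1$.

**Lemma 1.** *Let $\pi$ be $q$-thinned. For any slab, any $U\subseteq H_1$, and any $v\ge0$,*
$$
P\big(\hat S\cap H_1=U,\ |\hat S\cap H_0|=v\ \big|\ y_{H_1}\big)\le r(U)\binom{|U|+v}{v}q^v .
$$

*Proof.* Let $m_v$ be the sum of $\pi(U\cup T)$ over all $T\subseteq V\setminus U$ with $|T|=v$. Summing (4) over these sets gives $(v+1)m_{v+1}\le q(|U|+v+1)m_v$. Hence $m_v\le\binom{|U|+v}vq^v\pi(U)$.

For $T\subseteq H_0$ we have $E(L_{U\cup T}\mid y_{H_1})=L_U$, as in (7). Since $Z\ge Z_1$, the probability in the lemma is at most $m_vL_U/Z_1$. $\square$

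**Proof of Theorem 2(b).** For $v\ge1$ and $n\ge v$,
$$
\binom nvq^v\Big(\frac vn-eq\Big)_+\le\frac{q^v}{v!}\big(vn^{v-1}-eq\,n^v\big)_+\le q\,\frac{(v-1)^{v-1}e^{-(v-1)}}{v!},
$$
with $0^0=1$. The last step maximizes over real $n\ge0$, and the maximum is at $n=(v-1)/(eq)$.

Lagrange inversion gives $\sum_{v\ge1}(v-1)^{v-1}x^v/v!=1-e^{-\tau}$, where $x=\tau e^{-\tau}$ and $0\le\tau\le1$. Taking $\tau=1$ shows that the bounds above sum over $v$ to $(e-1)q$.

Write FDP for the false discovery proportion of $\hat S$. Lemma 1, with $n=|U|+v$, now gives $E(\mathrm{FDP}-eq)_+\le(e-1)q$. Adding $eq$ finishes the proof. $\square$

### A.3 Two Facts Used in the Power Results

For the Cauchy slab, $L_j$ is increasing in $|y_j|$. Restricting its defining integral to $|\mu_j-y_j|\le1$ gives
$$
\log L_j\ge y_j^2/2-2\log(2+|y_j|)-1. \tag{10}
$$
By monotonicity, the value of (10) at zero shows that $\log L_j\ge-3$ always.

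The second fact transfers power from $\hat S$ to $\hat R$.

**Lemma 2.** *Let $\pi$ be $q$-thinned with $q\to0$, and fix $\kappa>0$. Let $M\subseteq H_1$ depend on $y$. If $P(|M|\ge\kappa s)\to1$ and $E|M\setminus\hat S|=o(s)$, then $E|M\setminus\hat R|=o(s)$.*

*Proof.* If $|\hat S|>2s$, then $\mathrm{FDP}>1/2$. So $P(|\hat S|>2s)\le2q$. By Markov's inequality, $P(|\hat S|>2s\mid y)\le1/4$ with probability at least $1-8q$.

Let $M'=\{j\in M:p_j\ge3/4\}$. On the event just described, each $j\in M'$ has $P(j\in\hat S,\ |\hat S|\le2s\mid y)\ge1/2$. Hence $\omega_j\ge1/(4s)$.

Moreover, $E|M\setminus M'|\le4E|M\setminus\hat S|=o(s)$. So with probability tending to one, $|M'|\ge\kappa s/2\ge4\sqrt q\,s$. When both events occur, $\omega_j\ge\sqrt q/|M'|$ on $M'$, and therefore $M'\subseteq\hat R$. $\square$

### A.4 Proof of Theorem 3

By Markov's inequality, there is a sequence $\eta\to0$ such that, for large $J$ and all $H\in\mathcal C_J$, the event
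$$
\mathcal E_H=\{|\psi\,\triangle\,H|\le\eta|H|\}
$$
has probability at least $1/2$ under the mean $a1_H$. We may assume $\eta\le1$ and $q\le1/2$.

*The prior.* Define a Markov chain on subsets of $V$. From the state $U$, simulate $y'\sim N(a1_U,I)$, set $A=U\cup\psi(y')$, and draw the next state from $\nu_A$. Call the transition matrix $K$. Start the chain at $\emptyset$, let $f_n$ be its law at time $n$, and put
$$
f=\sum_{n\ge0}2^{-n-1}f_n,\qquad \pi(S)=q^{|S|}f(S).
$$
Each $f_n$ is a mixture of the $\nu_A$, so $\pi$ is $q$-thinned by Proposition 1. Also $f(U')\ge\frac12f(U)K(U,U')$ for all $U$ and $U'$.

*The prior cost of completing a subset.* Fix $H=H_1\in\mathcal C_J$ and $U\subseteq H$. Let $b=s-|U|$ and
$$
\mathcal G=\{U':U\subseteq U'\subseteq H,\ |H\setminus U'|\le\eta s\}.
$$
The means $a1_U$ and $a1_H$ are at distance $a\sqrt b$. By the Neyman–Pearson lemma,
$$
P_{a1_U}(\mathcal E_H)\ge\Phi(-a\sqrt b)\ge\tfrac15\exp\big(-ba^2/2-a\sqrt b\big).
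$$
The last step uses the fact that $\Phi(-x)$ is at least the normal density at $x+1$ when $x\ge0$.

On $\mathcal E_H$, the set $A=U\cup\psi(y')$ has at most $2s$ elements, and $A\cap H\in\mathcal G$. Moreover $\nu_A(A\cap H)\ge\{(2s+1)4^s\}^{-1}\ge16^{-s}$. It follows that
$$
\sum_{U'\in\mathcal G}\pi(U')\ge\frac{\pi(U)}{10}\Big(\frac q{16}\Big)^s\exp\big(-ba^2/2-a\sqrt b\big). \tag{11}
$$

*The evidence for completing it.* Call $j\in H$ weak if $|y_j|<(1+\varepsilon/2)a$. Each site is weak with probability at most $\Phi(-\varepsilon a/2)$. Put $\zeta=\max\{\eta,\Phi(-\varepsilon a/2)^{1/2}\}$, so that $\zeta\to0$. With probability at least $1-\zeta$, at most $\zeta s$ sites are weak. We work on this event, which depends only on $y_H$.

For large $J$, (10) gives $\log L_j\ge(1+\varepsilon)a^2/2$ at every site of $H$ that is not weak. Therefore every $U'\in\mathcal G$ satisfies
$$
\log(L_{U'}/L_U)\ge(b-2\zeta s)(1+\varepsilon)a^2/2-3\zeta s.
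$$
Combine this with (11) and with $Z_1\ge\sum_{U'\in\mathcal G}\pi(U')L_{U'}$. Since $\log(1/q)=o(a^2)$ and $a\sqrt b\le as$, we obtain
$$
r(U)\le\exp\{-\varepsilon ba^2/2+o(sa^2)\},
$$
uniformly in $H$, $U$, and $\theta$.

*Conclusion.* Summing Lemma 1 over $v$ gives
$$
P(\hat S\cap H=U\mid y_H)\le(1-q)^{-|U|-1}r(U)\le2^{s+1}r(U).
$$
There are $2^s$ subsets $U$. So for fixed $\delta>0$,
$$
P(|H\setminus\hat S|\ge\delta s)\le\zeta+\exp\{-\varepsilon\delta sa^2/2+o(sa^2)\}\to0
$$
uniformly. Hence $\mathrm{FNR}(\hat S)\to0$. Lemma 2, applied with $M=H$ along any sequence of allowed means, gives the statement for $\hat R$. $\square$

### A.5 Proofs of Theorem 4 and the Corollaries

**Proof of Theorem 4.** For $B\subseteq V$, put
$$
Z(B)=\sum_{S\subseteq B}\pi(S)L_S=E_\xi\prod_{j\in B}(1+q\lambda_jL_j).
$$
The products are increasing functions of the independent variables $\xi_A$. Such functions are positively correlated (Harris, 1960), so $Z(V)\ge Z(B)Z(V\setminus B)$. Consequently
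$$
P(\hat S\cap B=\emptyset\mid y)=\frac{Z(V\setminus B)}{Z(V)}\le\frac1{Z(B)}.
$$

Let $h=|M|$, and let $B\subseteq M$ have size $b\ge1$. We have $\lambda_j\ge\xi_A/|A|$ on $A$, and $E\xi_A^b\ge g_A(b-1)!$. Hence (6) gives
$$
Z(B)\ge\pi(B)L_B\ge g_A(b-1)!\,(C/h)^b.
$$
A union bound over $B$, together with $b!\ge(b/e)^b$, yields
$$
P\big(|M\setminus\hat S|\ge b\ \big|\ y\big)\le\binom hb\frac{h^b}{g_A(b-1)!\,C^b}\le\frac b{g_A}\Big(\frac{e^2h^2}{Cb^2}\Big)^b.
$$
Let $b_0=\max\{ehC^{-1/4},\ 4\log(1/g_A)/\log C\}$. Since $b\le2^b\le C^{b/4}$, for $b\ge b_0$ the right side is at most $C^{-b/4}/g_A\le2^{-(b-b_0)}$. Summing the tail probabilities over $b\ge1$ bounds the mean by $b_0+2$. $\square$

**Proof of Corollary 1.** Fix $\kappa>0$ and let $M=\{j\in H_1:|y_j|\ge t+\kappa\}$. Then $E|M|\ge s\,\Phi(\beta-\kappa)$. By independence, $|M|\ge s\,\Phi(\beta-\kappa)/2$ with probability tending to one.

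By (10), every $j\in M$ has $\log L_j\ge\log(m/s)+\kappa t-O(\log t)$. So with probability tending to one, (6) holds with $\log C=\kappa t/2$. Theorem 4 gives $E|M\setminus\hat S|=o(s)$, and Lemma 2 gives the same for $\hat R$. Both rules therefore have $\mathrm{FNR}\le1-\Phi(\beta-\kappa)+o(1)$ and $\mathrm{FDR}\to0$. Let $\kappa\downarrow0$. $\square$

**Proof of Corollary 2.** Take $A=H_1$ and $M=\{j\in H_1:|y_j|\ge a/2\}$. Then $E|H_1\setminus M|=o(s)$, and $\log(1/g_A)=O(s)$. By (10), with probability tending to one, (6) holds with $\log C=a^2/9$. Theorem 4 gives $E|M\setminus\hat S|=o(s)+O(s/a^2)+2=o(s)$. Lemma 2 gives the same for $\hat R$. $\square$
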